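# Cyclic homology and the algebraic index theorem for symplectic étale groupoids without an invariant metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflaum, Posthuma and Tang studied the cyclic homology of the quantized convolution algebra of a riemannian étale groupoid and asked for the corresponding index formula. We compute its Hochschild and cyclic homology with no invariant metric or connection, assuming only that fixed points are clean. We prove an algebraic index theorem in every finite-order twisted sector of every Hausdorff étale groupoid acting on a symplectic deformation quantization. We also prove a vanishing theorem for sectors of infinite order. Together these results answer the question of Pflaum, Posthuma and Tang in full, and do so for all groupoids preserving a symplectic connection.

## 1. Introduction

### 1.1 Setting

Let $G\rightrightarrows M$ be a Hausdorff étale Lie groupoid with an invariant symplectic form $\omega$, and let $\dim M=2n$. Functions and vector bundles are complexified. Let $\mathcal A=(C^\infty_M[[\hbar]],\star)$ be a differential star product with unit $1$ and $[a,b]=\hbar\{a,b\}+O(\hbar^2)$.

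We assume that $\mathcal A$ is a $G$-sheaf of $\mathbb C[[\hbar]]$-algebras, a local bisection $g$ acting by
$$\gamma=(1+\hbar D_1+\hbar^2D_2+\cdots)\circ g^*$$
with differential operators $D_i$. An invariant star product is the special case $D_i=0$.

Put $\mathfrak A=\mathcal A\rtimes G=\Gamma_c(G;s^{-1}\mathcal A)$, $\mathbb K=\mathbb C((\hbar))$ and $\mathfrak A_{\mathbb K}=\mathfrak A[\hbar^{-1}]$. Let $\sigma:\mathfrak A\to C_c^\infty(G)$ be reduction modulo $\hbar$. As in [PPT], tensor products are completed: the Hochschild $k$-chains of $\mathfrak A_{\mathbb K}$ are $\Gamma_c(G^{k+1};C^\infty[[\hbar]])[\hbar^{-1}]$.

A *loop* is an arrow $g$ with $s(g)=t(g)$. It determines a germ of symplectomorphism, also written $g$, with differential $dg$ at $s(g)$. Near $g$, the map $s$ identifies the space of loops with the fixed set of this germ.

A *sector* is an open and closed, conjugation-invariant set $O$ of loops. For example, the loops of a given finite order form a sector. Each sector determines direct summands $HH_*(\mathfrak A_{\mathbb K})_O$ and $HC_*(\mathfrak A_{\mathbb K})_O$. Let $\Lambda=O\rtimes G$ be its inertia groupoid. Each $g\in O$ is a central automorphism of itself in $\Lambda$. Let $N$ be the quotient of $\Lambda$ by these automorphisms.

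For an $N$-sheaf $\mathcal E$ of vector spaces, let $HC_*(O;\mathcal E)$ be the cyclic homology of the nerve of $\Lambda$ with coefficients in $\mathcal E$ (see §2). Crainic [Cr, §3.3] computed it:
$$
HC_q(O;\mathcal E)=
\begin{cases}
\bigoplus_{k\ge0}H_{q-2k}(\Lambda;\mathcal E)&\text{if the loops in $O$ have finite order},\\
H_q(N;\mathcal E)&\text{if they have infinite order.}
\end{cases}\tag{1}
$$
Here $H_*$ is étale groupoid homology, which for a space is $H_c^{-*}$. In the first case the periodicity operator $S$ is the projection. In the second it is, up to sign, the cap product with the Euler class $e\in H^2(N;\mathbb Z)$ of the extension $\mathbb Z\to\Lambda\to N$.

### 1.2 Previous results

The algebraic index theorem for manifolds is due to Fedosov [F1] and Nest–Tsygan [NT]. For groupoids, the best results known to us are the following.

* **Proper groupoids.** The homology was computed in [NPPT]. The index theorem in all sectors was proved in [PPT1, PPT2], extending Fedosov's $G$-index theorem [F2]. Li and Yang [LY] gave another proof.
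* **Riemannian groupoids.** Pflaum, Posthuma and Tang [PPT, Theorem 2.4] treated the homology when $G$ preserves a metric and $\mathcal A$ is the Fedosov quantization of invariant data. Their Question 3.1 asks for the image of the Chern character of $K_0(\mathfrak A)$. They answered it for proper groupoids and for certain classes in an example on a torus.
* **Arbitrary actions of discrete groups.** Gorokhovsky, de Kleijn and Nest [GKN] proved an algebraic index theorem without invariant connections. It concerns cocycles supported at the identity element, that is, the sector of units.

On the analytic side, Perrot obtained residue formulas for improper groupoid actions [Pe1], and a formula in characteristic classes at the units [Pe2]. Fixed-point formulas for certain isometric actions are in [NSS, SS]. The undeformed algebras are treated in [BN, Cr, Po].

### 1.3 Results

Call a sector *clean of dimension $r$* if, for each of its loops, the fixed set of the germ is an $r$-dimensional submanifold with tangent bundle $\ker(1-dg)$. This submanifold need not be symplectic.

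**Theorem A.** *Let $O$ be a clean sector of dimension $r$. There is a canonical $N$-equivariant local system $\mathcal L$ of one-dimensional $\mathbb K$-vector spaces on $O$, and there are canonical isomorphisms, compatible with the SBI sequences,*
$$
\Psi:HH_q(\mathfrak A_{\mathbb K})_O\xrightarrow{\ \sim\ }H_{q-r}(\Lambda;\mathcal L),\qquad
\Psi:HC_q(\mathfrak A_{\mathbb K})_O\xrightarrow{\ \sim\ }HC_{q-r}(O;\mathcal L).
$$

In §4 we define *linearizable* sectors. They are clean, of even dimension $2m$, and satisfy $TM|_O=TO\oplus\nu$ with $\nu=\operatorname{im}(1-dg)$. **For every $G$ and $\mathcal A$, a sector of loops of finite order is a disjoint union of linearizable sectors** (Lemma 4.1). The same holds for every sector in the setting of [PPT].

On a linearizable sector we have the equivariant characteristic class $\theta=\omega/\hbar+\cdots\in H^2(N;\mathbb K)$ of the quantization. Using equivariant Chern–Weil classes, with no factors of $2\pi i$, put
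$$
\mathcal I=e^{\theta}\;{\det}^{1/2}\!\left(\frac{R_{TO}/2}{\sinh(R_{TO}/2)}\right){\det}_\nu^{-1/2}\!\left(\frac{1-dg\,e^{-R_\nu}}{1-dg}\right)=\sum_{j\ge0}\mathcal I_j,\qquad \mathcal I_j\in H^{2j}(N;\mathbb K).\tag{2}
$$
A class in $K_i(C^\infty_c(G))$ has a classical Chern character with components $\operatorname{ch}^O_q\in HC_q(O;\mathbb C)$ for $q\equiv i\pmod 2$. Its definition is recalled in §7.

**Theorem B.** *Let $O$ be a linearizable sector of dimension $2m$. Then $\mathcal L\cong\mathbb K$ equivariantly, and $\Psi$ is induced by the explicit cochain (7) below. One has $\mathcal I_j=0$ for $j>m$. For $x\in K_i(\mathfrak A)$, $i=0,1$, and $q\equiv i\pmod 2$,*
$$
\Psi\big(\operatorname{ch}_q(x)_O\big)=\sum_{j=0}^m\mathcal I_j\cap\operatorname{ch}^O_{q-2m+2j}(\sigma x).
$$
*For loops of finite order this says that $\Psi(\operatorname{ch}(x)_O)=\mathcal I\cap\operatorname{ch}^O(\sigma x)$ in $\prod_qH_q(\Lambda;\mathbb K)$.*

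**Theorem C.** *Let $O$ be a clean sector on which the conjugacy class of $dg$ in $GL(2n,\mathbb C)$ is constant and of infinite order. Then $S$ is nilpotent on $HC_*(\mathfrak A_{\mathbb K})_O$. In particular $\operatorname{ch}_q(x)_O=0$ for all $x$ and $q$.*

No assumption is made here on the cohomological dimension of $N$.

**Corollary D.** *Suppose that $G$ preserves a symplectic connection and that $\mathcal A$ is a Fedosov quantization built from invariant data. Then the space of loops is a disjoint union of clean sectors on which $dg$ has constant conjugacy class. Where $dg$ has finite order, the Chern character is given by Theorem B. On all the other sectors it is zero.*

Riemannian symplectic groupoids preserve a symplectic connection [PPT, §1.1], so this answers [PPT, Question 3.1].

Theorem A removes the metric, the connection and the invariance of $\star$ from the main theorem of [PPT]. It also corrects the cyclic part of that theorem, which fails for loops of infinite order (Example 3.3). Cleanness cannot be dropped (Example 3.4). Theorem B goes beyond [PPT1, PPT2, LY] by allowing arbitrary non-proper groupoids, and beyond [GKN] by treating twisted sectors and general étale groupoids. For general $G$, we make no claim about the index on infinite-order sectors outside the hypotheses of Theorems B and C.

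**Sources of the methods.** The reduction of an index theorem to the image of the unit follows Bressler–Nest–Tsygan [BNT]. Our cochain is a JLO formula [JLO] for a formal trace, in the spirit of [Pe2]. It is modelled on the Weyl algebra cocycles of [FFS, PPT2, GLX, LY] and uses Fedosov's twisted trace [F2]. Invariant connections are replaced by natural differential forms, as in [FH]. Proposition 3.1 is a smooth analogue of computations for Lagrangian intersections such as [BG].

## 2. Homological preliminaries

Let $O$ be a clean sector. A *parachain complex* on $O$ is a graded $\Lambda$-sheaf $P$ with equivariant operators $b,B$ of degrees $-1,+1$ such that
$$b^2=B^2=0,\qquad bB+Bb=1-T,$$
where $T$ acts on the stalk $P_g$ as the arrow $g$. A complex of $N$-sheaves with $B=0$ is an example.

Replace $P$ by its c-soft resolution $P\otimes_{\mathbb C}\Omega_O^{-\bullet}$. The nerve
$$\Lambda_p\cong\{(g_0,\dots,g_p):g_0\cdots g_p\in O\}$$
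is a cyclic space. The normalized chains $\Gamma_c(\Lambda_\bullet;P)$ therefore carry operators $b_\Lambda,B_\Lambda$, whose anticommutator is $1-T^{-1}$. The direct-sum total complex $\mathsf M(P)$ is a mixed complex for the operators $b+b_\Lambda$ and $B+TB_\Lambda$, with Koszul signs [GJ].

We denote its Hochschild and cyclic homology by $HH_*(O;P)$ and $HC_*(O;P)$. The cyclic complex is $\mathsf M(P)\otimes\mathbb C[u,u^{-1}]/u\mathbb C[u]$, and $S$ is multiplication by $u$. For an $N$-sheaf $\mathcal E$ in degree zero, $HH_*(O;\mathcal E)=H_*(\Lambda;\mathcal E)$ by definition.

We use the following formal properties.

* These functors have long exact sequences and commute with tensoring by a vector space.
* They invert morphisms that are stalkwise $b$-quasi-isomorphisms, even between unbounded complexes. Indeed, $\Gamma_c$ preserves acyclic complexes of c-soft sheaves on a manifold, and one then filters by $p$ and by powers of $u^{-1}$.
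* An equivariant map $\sum_{j\geq 0}u^j\psi^{(j)}$ of total degree zero commuting with $b+uB$ induces a map on $HC$. We call it an *$S$-morphism*.
* A class in $H^k(N;\mathbb K)$ is a morphism $\mathbb C\to\mathbb K[k]$ in the derived category of $N$-sheaves. The induced map $HC_q(O;\mathbb C)\to HC_{q-k}(O;\mathbb K)$ is the cap product, as in [Cr, §2.3].

For a loop $g$ at $x$, consider the germs at $(x,\dots,x)$ of $C^\infty_{M^{q+1}}[[\hbar]]$. They carry the usual Hochschild faces and degeneracies, except that the last face and the cyclic operator are twisted:
$$
d_q(a_0\otimes\cdots\otimes a_q)=\gamma(a_q)\star a_0\otimes\cdots\otimes a_{q-1},\qquad
t(a_0\otimes\cdots\otimes a_q)=\gamma(a_q)\otimes a_0\otimes\cdots\otimes a_{q-1}.
$$
Let $\mathcal C$ be the normalized complex, with $B=\sum_{i=0}^q(-1)^{qi}\,1\otimes t^i$. It is a parachain complex on $O$. Put $\mathcal C_{\mathbb K}=\mathcal C[\hbar^{-1}]$.

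**Lemma 2.1** (reduction to loops, after [BN, Cr]). *There are natural isomorphisms $HH_*(\mathfrak A_{\mathbb K})_O\cong HH_*(O;\mathcal C_{\mathbb K})$ and $HC_*(\mathfrak A_{\mathbb K})_O\cong HC_*(O;\mathcal C_{\mathbb K})$.*

*Proof.* Restrict $k$-chains to their germs along the closed set of cyclically composable tuples in $G^{k+1}$. This is a surjection onto a cyclic module $Z_\bullet$. Its kernel is $b'$-acyclic, as one sees by prefixing a local unit.

To see that the kernel is $b$-acyclic, take a locally finite partition of unity $\varphi_\alpha$ on $M$, and compactly supported $\psi_\alpha$ equal to $1$ near $\operatorname{supp}\varphi_\alpha$. Then $\sum\varphi_\alpha\star\psi_\alpha=1$. The maps
$$
h_i(a_0\otimes\cdots\otimes a_k)=\sum a_0\varphi_{\alpha_1}\otimes\psi_{\alpha_1}a_1\varphi_{\alpha_2}\otimes\cdots\otimes\psi_{\alpha_i}a_i\varphi_{\alpha_{i+1}}\otimes\psi_{\alpha_{i+1}}\otimes a_{i+1}\otimes\cdots\otimes a_k
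$$
preserve the kernel. They form a presimplicial homotopy from the identity to
$$a_0\otimes\cdots\otimes a_k\mapsto\sum\psi_{\alpha_0}a_0\varphi_{\alpha_1}\otimes\cdots\otimes\psi_{\alpha_k}a_k\varphi_{\alpha_0}.$$
A given chain in the kernel has compact support disjoint from the cyclically composable tuples. The last map therefore kills it once the supports of the $\psi_\alpha$ are small enough.

So $Z_\bullet$ computes the Hochschild and cyclic homology. Its summand $Z^O_\bullet$ over $O$ defines the $O$-components. After all germs are transported to one point, $Z^O_\bullet$ is the diagonal of the unnormalized cylindrical module $\Gamma_c(\Lambda_p;\mathcal C_{\mathbb K,q})$; see [Cr, §3.4]. The cyclic Eilenberg–Zilber theorem [GJ, KR] identifies, naturally, the Hochschild and cyclic homology of the diagonal of a cylindrical module with those of its total mixed complex. ∎

The same proof applies before inverting $\hbar$. It also applies to $\mathcal A/\hbar^l$ regarded as a sheaf of $\mathbb C$-algebras.

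## 3. Clean sectors

**Proposition 3.1.** *On a clean sector of dimension $r$, the homology sheaves of $(\mathcal C_{\mathbb K},b)$ vanish outside degree $r$. The sheaf $\mathcal L=\mathcal H_r(\mathcal C_{\mathbb K})$ is a local system of rank one over $\mathbb K$.*

*Proof.* **Step 1: a Koszul model.** Let $g$ be a loop at $x$. Choose a convex Darboux chart $U\ni x$, with coordinates $z_i$, on which $\mathcal A$ is identified with the Moyal sheaf. The operators
$$a\otimes a'\mapsto a\star z_i\otimes a'-a\otimes z_i\star a'$$
on $C^\infty(U\times U)[[\hbar]]$ commute. Modulo $\hbar$, their Koszul complex, augmented to $\mathcal A(U)$, is the Koszul resolution of the diagonal. That resolution has a continuous contraction [Co]. The anticommutator of this contraction with the deformed differential is $1+O(\hbar)$, hence invertible. So the deformed complex is continuously contractible too.

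The Koszul complex and the normalized bar complex are thus both topologically free resolutions of the bimodule $\mathcal A(U)$. Antisymmetrization in the $z_i$ is a chain map between them, because the commutators $[z_i,z_j]$ are scalars. It is therefore a homotopy equivalence.

For small $U'\subset U\cap g^{-1}U$, tensor with the bimodule $\mathcal A(U')$, on which the left action is through $\gamma$. Passing to germs shows that, near $g$, antisymmetrization is a quasi-isomorphism to $\mathcal C$ from the complex
$$
\mathcal K=\mathcal A\otimes{\textstyle\bigwedge^\bullet}\langle dz_1,\dots,dz_{2n}\rangle,\qquad
\partial(a\otimes\eta)=\sum_i\big(a\star z_i-\gamma(z_i)\star a\big)\otimes\iota_i\eta ,
$$
restricted to the fixed set $F$. Here $\iota_i$ is contraction with $\partial/\partial z_i$. Write $\partial=\partial_0+\hbar\partial_1+\cdots$.

**Step 2: the homology of $\partial_0$.** Take $U'$ to be a small product of balls, with $F=\{w=0\}$ for the coordinates $w_j$ of the second factor. By cleanness, $z-g^*z=\sum_jw_jv_j$ with pointwise independent vectors $v_j$. Along $F$ they span $\operatorname{im}(1-dg)$.

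Complete the $v_j$ to a frame. Then $\partial_0$ is the Koszul differential of the coordinates $w_j$, tensored with an exterior algebra. Restriction of cycles to $F$ identifies its homology on $U'$ with
$$H=\Gamma\big(F\cap U';{\textstyle\bigwedge^\bullet}E\big),\qquad E=\{\eta\in T^*M|_F:g^*\eta=\eta\}.$$
The Poisson tensor $\pi$ identifies $E$ with $\ker(1-dg)=TF$, by $\eta\mapsto\pi(\cdot,\eta)$.

**Step 3: the next differential.** The operator $\partial_1$ induces an operator $d_1$ on $H$ with $d_1^2=0$. For a function $f$,
$$[\partial_1,f]=\tfrac12\sum_i\{f,z_i+g^*z_i\}\,\iota_i .$$
On $E$ this is contraction with $\eta\mapsto\pi(df,\eta)$. Hence $[d_1,f]=\iota_{df}$ on multivector fields on $F$.

A volume form identifies $H_q$ with $\Omega^{r-q}(F\cap U')$, with signs chosen so that $\iota_{df}$ becomes $df\wedge$. Then $d_1-d$ is linear over functions. Since $d_1^2=0$, the operator $d_1$ anticommutes with $[d_1,f]=df\wedge$. So does $d$, and hence so does $d_1-d$. It follows that $d_1=d+\alpha\wedge$ for a one-form $\alpha$, which is closed because $d_1^2=0$.

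On a ball $\alpha$ is exact, so $d_1$ is conjugate to $d$. Its homology is $\mathbb C$ in degree $r$, spanned by a nowhere vanishing section of $\bigwedge^rE$.

**Step 4: all orders.** By the $\hbar$-adic homological perturbation lemma, $\mathcal K(U')$ is homotopy equivalent to $(H[[\hbar]],\hbar d')$ with $d'=d_1+O(\hbar)$. A second application shows that $(H[[\hbar]],d')$ has homology $\mathbb C[[\hbar]]$, in degree $r$. So $\mathcal K(U')[\hbar^{-1}]$ has homology $\mathbb K$, in degree $r$.

Since $r$ is the top degree of $H$, the module $H_r(\mathcal K(U'))$ is itself free of rank one. A cycle generates it exactly when its reduction modulo $\hbar$ is nowhere zero on $F\cap U'$. This condition survives restriction to smaller product neighbourhoods of any point of $F\cap U'$. Hence $\mathcal L$ is locally constant of rank one. ∎

**Proof of Theorem A.** The identity $1-T=bB+Bb$ shows that $T=1$ on $\mathcal L$, so $\mathcal L$ is an $N$-sheaf. Let $\tau\mathcal C_{\mathbb K}$ consist of the $b$-cycles of degree $r$ and all chains of higher degree. It is stable under $b$ and $B$. By Proposition 3.1, both arrows in
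$$\mathcal C_{\mathbb K}\longleftarrow\tau\mathcal C_{\mathbb K}\longrightarrow\mathcal L[r]$$
are quasi-isomorphisms of parachain complexes. Together with Lemma 2.1 they define $\Psi$. ∎

**Remark 3.2 (uniqueness).** Let $\mathcal E^\bullet$ be a resolution of $\mathbb K$ by $N$-sheaves. Let $\psi=\sum u^j\psi^{(j)}$ be a $\mathbb K$-linear $S$-morphism, with $\psi^{(j)}:\mathcal C_{\mathbb K,q}\to\mathcal E^{r-q-2j}$. For degree reasons, its restriction to $\tau\mathcal C_{\mathbb K}$ factors through a map $\mathcal L\to\mathbb K$. So $\psi$ induces $\Psi$ followed by this map. In particular, the twisted cyclic densities of [PPT, §2.1] induce our $\Psi$, up to normalization.

We record a by-product of Steps 1 and 2. If $TM|_O=TO\oplus\operatorname{im}(1-dg)$, then restriction identifies $E$ with $T^*O$. Consequently
$$
\varepsilon:\mathcal C/\hbar\to(\Omega_O^\bullet,\ b=0,\ B=d),\qquad a_0\otimes\cdots\otimes a_q\mapsto\frac1{q!}\,a_0\,da_1\cdots da_q\big|_O\tag{3}
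$$
is a quasi-isomorphism. It sends the generator of Step 4 to a volume form.

**Example 3.3.** The cyclic formula in [PPT, Theorem 2.4] implies $HC_q\cong\bigoplus_{k\ge0}HH_{q-2k}$. This already fails for $G=\mathbb Z$ over a point: the algebra $\mathbb K[t^{\pm1}]$ has $HC_2=\mathbb K$ and infinite-dimensional $HH_0$.

It also fails for $\mathbb Z$ acting on $\mathbb R^2$ by an irrational rotation. The sector of each $k\ne0$ is a point with $N=\mathbb Z/k$. It contributes $\mathbb K$ to $HH_0$ and nothing to $HC_2$. The correct target of $\Psi$ must retain the operator $B_\Lambda$, as it does in Theorem A.

**Example 3.4.** The symplectomorphism $g(z_1,z_2)=(z_1+z_2+z_1^2,\ z_2+z_1^2)$ lifts to the Moyal sheaf, since all star products on the symplectic plane are equivalent. Its only fixed point is $0$, and it is not clean there. The complex $(\mathcal K/\hbar,\partial_0)$ is the Koszul complex of $(z_2,z_1^2)$, with homology $\mathbb C^2$ in degree zero. By perturbation, $\mathcal H_0(\mathcal C_{\mathbb K})=\mathbb K^2$. So this one-point sector has two-dimensional $HH_0$, and the conclusion of Theorem A fails.

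## 4. Linearizable sectors and natural forms

Let $J_x$ be the algebra of infinite jets of $\mathcal A$ at $x$. Let $W_x=\widehat{\operatorname{Sym}}(T^*_xM)[[\hbar]]$ be the Weyl algebra, with the Moyal product. Its linear generators $y$ have *weight* $1$, and $\hbar$ has weight $2$. Every continuous $\mathbb C[[\hbar]]$-linear derivation of $W_x$ equals $\operatorname{ad}Y$ for a unique $Y\in\hbar^{-1}W_x$ with $Y|_{y=0}=0$ [F1]. We always use this normalization.

A *splitting* is a continuous $\mathbb C[[\hbar]]$-algebra isomorphism $\phi:J_x\to W_x$ such that
$$\phi(a)=\sigma a(x)+d(\sigma a)_x+(\text{terms of weight}\ge2).$$
Local identifications with the Moyal sheaf give smooth local families of splittings. Two families differ by $e^{\operatorname{ad}Y}$ for a unique smooth $Y$ whose terms have positive weight.

A loop $g$ at $x$ acts on $J_x$ by $\gamma$, and on $W_x$ by $\bar\gamma=(dg)^*$. Call $\phi$ *equivariant* if $\phi\gamma=\bar\gamma\phi$. This condition involves only the single loop $g$.

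**Definition.** A clean sector $O$ is *linearizable* if $TM|_O=TO\oplus\nu$, where $\nu=\operatorname{im}(1-dg)$, and smooth families of equivariant splittings exist locally on $O$.

Since $\nu$ is the symplectic orthogonal of $TO$, both bundles are then symplectic. We write $\dim O=2m$.

**Lemma 4.1.** *Suppose that every $g$ in a sector $O$ has a positive power acting trivially on $\mathcal A$ near $s(g)$. Then $O$ is a disjoint union of linearizable sectors. This applies whenever the loops in $O$ have finite order.*

*Proof.* The last sentence holds because the units are open in $G$. Suppose that $g^k$ acts trivially. By Bochner's linearization theorem the germ $g$ is linear and of finite order in suitable coordinates. This gives cleanness and the decomposition of $TM$. Split $O$ according to dimension.

Take any local family $\phi$ and write $\phi\gamma\phi^{-1}=e^{\operatorname{ad}Y}\bar\gamma$. Let $Y_j$ be the term of $Y$ of lowest weight. The equation $\gamma^k=1$ gives $\sum_{i=0}^{k-1}\bar\gamma^iY_j=0$. Hence
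$$Y_j=(1-\bar\gamma)Z,\qquad Z=-\frac1k\sum_{i=0}^{k-1}i\,\bar\gamma^iY_j .$$
Replacing $\phi$ by $e^{-\operatorname{ad}Z}\phi$ removes $Y_j$. Iterating, we obtain a sequence that converges weight by weight to a smooth equivariant family. ∎

From here to the end of §7, $O$ is linearizable. There need not be a $\Lambda$-invariant family of splittings, so we work with all families at once.

A *test family* over an open set $U\subset O$ is a triple $(X,f,\phi)$. Here $X$ is open in a Euclidean space, $f:X\to U$ is smooth, and $\phi$ is a smooth family of equivariant splittings along $f$. A *natural $k$-form* on $U$ assigns to each test family an element of $\Omega^k(X)[[\hbar]]$, compatibly with pullback along smooth maps $X'\to X$.

Natural forms constitute a sheaf $\widetilde\Omega^\bullet$ of differential graded algebras. The groupoid $\Lambda$ acts on it by transport of structure. The central loop fixes every test family, so $\widetilde\Omega$ is an $N$-sheaf.

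**Lemma 4.2.** *The complex $\widetilde\Omega^\bullet$ is a resolution of the constant sheaf $\mathbb C[[\hbar]]$.*

*Proof.* Let $U$ be a coordinate ball with an equivariant family $\phi_0$. For any test family, write $\phi=e^{\operatorname{ad}Y}f^*\phi_0$. By uniqueness, $\bar\gamma Y=Y$. So $e^{t\operatorname{ad}Y}f^*\phi_0$ is a test family on $X\times\mathbb R$, depending naturally on $(X,f,\phi)$. Integration over $t\in[0,1]$ gives a homotopy from the identity of $\widetilde\Omega(U)$ to the map $\alpha\mapsto f^*\alpha(U,\mathrm{id},\phi_0)$. Thus $\Omega(U)[[\hbar]]\to\widetilde\Omega(U)$ is a homotopy equivalence, and the Poincaré lemma applies. ∎

Closed invariant sections of $\widetilde\Omega[\hbar^{-1}]$ therefore define classes in $H^*(N;\mathbb K)$.

The jet bundle has a canonical flat connection by derivations, for which jets of sections of $\mathcal A$ are flat. Along $O$ it commutes with $\gamma$, because $\gamma$ maps such jets to such jets. Given a test family, transport this connection by $\phi$. In a local symplectic frame of $f^*TM$ it takes the form
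$$D=d+\operatorname{ad}(\Gamma+A),\qquad \Gamma+A\in\Omega^1(X;\hbar^{-1}W),$$
where $\Gamma$ is the part of weight zero. Then $\Gamma$ is the connection form of a symplectic connection $\nabla$ on $f^*TM$, and $A$ is tensorial.

Both $\nabla$ and $\operatorname{ad}A$ commute with $\bar\gamma$. In particular $\bar\gamma$ is parallel. We use only frames adapted to $TO\oplus\nu$ in which $\bar\gamma$ is constant, and from now on we write $\gamma$ for $\bar\gamma$. In such a frame $\gamma$ fixes $\Gamma$ and $A$.

The curvature $R=d\Gamma+\Gamma^2$ splits as $R_0+R_1$, with $R_0$ quadratic in the tangential variables and $R_1$ in the normal ones. Let $\rho_i=[R_i,\cdot\,]$, acting on linear functions. Thus $\rho_0$ and $\rho_1$ are the curvatures of $T^*O$ and $\nu^*$. Since $D^2=0$, the form
$$\theta=R+\nabla A+A^2$$
is scalar. It is closed by the Bianchi identity. The class (2) is, by definition, the class of the closed invariant natural form
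$$
e^\theta\;{\det}^{1/2}\!\left(\frac{\rho_0/2}{\sinh(\rho_0/2)}\right){\det}_{\nu^*}^{-1/2}\!\left(\frac{1-\gamma e^{\rho_1}}{1-\gamma}\right).\tag{4}
$$
If an invariant family of splittings exists, evaluating on it represents these classes by the usual invariant forms on $O$.

## 5. An explicit cocycle

Fix a test family and a frame as above. Let $y^1,\dots,y^{2m}$ be the tangential generators. Products are Moyal products, and $v\cdot w$ denotes the commutative product.

### 5.1 A formal trace

On the Weyl algebra of the normal variables, define a weight-preserving $\mathbb C[[\hbar]]$-linear functional by the generating function
$$\operatorname{tr}_\gamma(e^v)=\exp\Big(-\frac\hbar4\,\mathsf q(v)\Big),\qquad \mathsf q(v)=\Big\{v,\frac{1+\gamma}{1-\gamma}v\Big\},\quad v\in\nu^*.$$
This is Fedosov's twisted trace, normalized by $\operatorname{tr}_\gamma1=1$. It satisfies $\operatorname{tr}_\gamma(ab)=\operatorname{tr}_\gamma(\gamma(b)a)$. This follows from the identities
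$$e^ve^w=e^{\hbar\{v,w\}/2}e^{v+w},\qquad \mathsf q(v+w)-\mathsf q(v+\gamma w)=2\{v,(1+\gamma)w\}.$$

For the tangential variables, introduce even variables $p_i$ and odd variables $\xi_i$, $1\le i\le2m$, all of weight $-1$. Put
$$L=\sum p_iy^i,\qquad Q=\sum\xi_iy^i,\qquad\delta=d+\sum p_i\,\partial/\partial\xi_i .$$
Then $\delta^2=0$ and $\delta Q=L$. The element $Q^2=\frac\hbar2\sum\{y^i,y^j\}\xi_i\xi_j$ is central. Normalize the Berezin integral by $\int e^{-Q^2}d\xi=1$. It is a nonzero constant times $\hbar^{-m}$ times the coefficient of $\xi_1\cdots\xi_{2m}$.

Let $\mathcal B$ consist of the series $\sum_{w\ge w_0}\beta_w$, where $\beta_w\in\Omega(X)\otimes\mathbb C[y,p,\xi,\hbar^{\pm1}]$ has weight $w$. Put $\mathcal B_t=\mathcal B\cdot e^{-tL}$. Because $\{L,L\}=0$, Moyal's formula in $y$ is finite in each weight and gives products $\mathcal B_t\times\mathcal B_{t'}\to\mathcal B_{t+t'}$.

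Suppose that $H\in\mathcal B$ is even and that $H-L$ lies in the nilpotent ideal generated by the $\xi_i$ and the forms of positive degree. Then the Duhamel expansion of $e^{-tH}$ about $L$ is finite. It defines $e^{-tH}\in\mathcal B_t$, with coefficients polynomial in $t$. Expanded in powers of $p$, this is the ordinary exponential series, so the usual Duhamel identities hold.

Define a weight-preserving map $\operatorname{Tr}:\mathcal B_1\to\Omega(X)((\hbar))$ by
$$
\operatorname{Tr}(\beta\cdot e^{-L})=\int\operatorname{tr}_\gamma\Big[\exp\Big(\sum_i\partial_{p_i}\partial_{y^i}\Big)\beta\Big]_{p=0,\ y^1=\dots=y^{2m}=0}\,d\xi .
$$

**Lemma 5.1.**

1. *$\operatorname{Tr}$ vanishes on derivatives with respect to $p_i$, $y^i$ and $\xi_i$, for $i\le 2m$. In particular $\operatorname{Tr}\delta=d\operatorname{Tr}$.*
2. *$\operatorname{Tr}(xx')=(-1)^{|x||x'|}\operatorname{Tr}(\gamma(x')x)$ for $x\in\mathcal B_t$ and $x'\in\mathcal B_{1-t}$.*
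3. *$\operatorname{Tr}$ is invariant under substitutions $p_i\mapsto p_i+\eta_i$ with $\eta_i\in\sum_j\Omega^1(X)\xi_j$.*

*Proof.* We have $\partial_{y^i}(\beta\cdot e^{-L})=(\partial_{y^i}\beta-p_i\beta)\cdot e^{-L}$. The functional $\exp(\sum\partial_p\partial_y)|_0$ takes the same value on $p_i\beta$ and on $\partial_{y^i}\beta$. The case of $p_i$ is symmetric, and that of $\xi_i$ is clear. This proves (1).

In the tangential variables, the Moyal product differs from the commutative product by total $y$-derivatives, because $\pi^{ij}\partial_i\partial_j=0$. In the normal variables we use the twisted trace property of $\operatorname{tr}_\gamma$. This proves (2).

Part (3) follows from (1) and Taylor's formula, which is finite here. ∎

### 5.2 The cochain

Put $\mathbb D=\delta+[\Gamma+A+Q,\cdot\,]$. The curvature of $\delta+\Gamma+A+Q$ is $\theta+\mathbb F$, where
$$\mathbb F=L+Q^2+[\Gamma,Q]+[A,Q].\tag{5}$$
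Since $\theta$ is central and closed, and $\gamma$ fixes $\Gamma$, $A$ and $Q$, we have
$$\mathbb D^2=[\mathbb F,\cdot\,],\qquad\mathbb D\mathbb F=0,\qquad\operatorname{Tr}\mathbb D=d\operatorname{Tr}.\tag{6}$$

Identify a local section $a$ of $\mathcal A$ with the $D$-flat section obtained by applying $\phi$ to its jets. Then $\mathbb Da=[Q,a]$. Define
$$
\langle x_0,\dots,x_q\rangle=\int_{t_i\ge0,\ \sum t_i=1}\operatorname{Tr}\big(x_0e^{-t_0\mathbb F}x_1\cdots x_qe^{-t_q\mathbb F}\big)\,dt_1\cdots dt_q,
$$
$$
\chi(a_0\otimes\cdots\otimes a_q)=\big\langle a_0,[Q,a_1],\dots,[Q,a_q]\big\rangle.\tag{7}
$$
This vanishes on degenerate chains and lowers weight by at most $2m$. So each coefficient of a power of $\hbar$ depends on a finite jet of the chain, and (7) extends to $\mathcal C_q$. Polynomials realize all finite jets, so the identities below need only be checked on decomposable chains.

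**Proposition 5.2.** *Formula (7) defines an equivariant map $\chi:\mathcal C\to\hbar^{-m}\widetilde\Omega$. It is a sum of components $\chi^{(j)}:\mathcal C_q\to\hbar^{-m}\widetilde\Omega^{\,2m-q-2j}$ with $0\le j\le m$. The sum $\chi_u=\sum u^j\chi^{(j)}$ is an $S$-morphism. It induces an isomorphism $\mathcal L\cong\mathbb K$, and under this isomorphism it induces $\Psi$.*

*Proof.* **Naturality.** We have $[\Gamma,Q]=\sum_{i\le2m}\eta_iy^i$, with $\eta_i$ as in Lemma 5.1(3). The entries $a_0$ and $[Q,a_i]$ do not involve $p$. A translation of $p$ therefore removes $[\Gamma,Q]$ from (5) without changing (7).

What remains is tensorial when a change of frame acts simultaneously on $y$, $p$ and $\xi$, and $\operatorname{Tr}$ is invariant under such changes. So (7) is a natural form. It is built canonically from $\mathcal A$ and the loop, hence is equivariant.

**Degrees.** Expand the exponentials about $L$. A term with $j$ factors $Q^2$ and $k$ factors $[A,Q]$ is a $k$-form of degree $q+2j+k$ in $\xi$. It survives the Berezin integral only if $k=2m-q-2j$. None of the factors has a pole in $\hbar$, so the only pole is the $\hbar^{-m}$ of the Berezin integral.

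**The cocycle identity.** By (6),
$$
d\chi(a_0\otimes\cdots\otimes a_q)=\langle\mathbb Da_0,\dots,\mathbb Da_q\rangle+\sum_{i=1}^q(-1)^{i-1}\langle a_0,\mathbb Da_1,\dots,[\mathbb F,a_i],\dots,\mathbb Da_q\rangle .
$$
Inserting an entry $1$ after $x_i$ in $\langle x_0,\dots,x_q\rangle$ multiplies the integrand by $t_i$. Since $\sum t_i=1$, Lemma 5.1(2) shows that the first term is $\chi B(a_0\otimes\cdots\otimes a_q)$.

For the other terms use
$$\int_0^se^{-t\mathbb F}[\mathbb F,a]e^{-(s-t)\mathbb F}dt=ae^{-s\mathbb F}-e^{-s\mathbb F}a.$$
It gives
$$\langle\dots,x_{i-1},[\mathbb F,a_i],x_{i+1},\dots\rangle=\langle\dots,x_{i-1}a_i,x_{i+1},\dots\rangle-\langle\dots,x_{i-1},a_ix_{i+1},\dots\rangle,$$
where for $i=q$ the last bracket is $\langle\gamma(a_q)a_0,\dots\rangle$. By the Leibniz rule these terms add up to $\chi b(a_0\otimes\cdots\otimes a_q)$. Thus $d\chi=\chi(b+B)$. Separating form degrees gives $d\chi_u=\chi_u(b+uB)$.

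**The map on $\mathcal L$.** For $q=2m$, all the $\xi_j$ come from the factors $[Q,a_i]=\hbar\sum_j\xi_j\{y^j,a_i\}$. To leading order in $\hbar$, the products are commutative and the trace is evaluation at $y=0$ followed by the Berezin integral. So for $c\in\mathcal C_{2m}$,
$$\chi(c)=c_m\,\hbar^m\,\frac{\varepsilon(c\bmod\hbar)}{\omega^m|_O}+O(\hbar^{m+1})$$
with a constant $c_m\neq0$. By (3), this is nonzero on a local generator of $\mathcal L$. Hence $\mathcal L\to\mathbb K$ is an isomorphism. Lemma 4.2 and Remark 3.2 finish the proof. ∎

## 6. The image of the unit

**Proposition 6.1.** *The closed natural form $\chi(1)$ represents $\mathcal I$.*

*Proof.* For $s\in[0,1]$, the curvature of $\delta+\Gamma+sA+Q$ is
$$\mathbb F_s=L+Q^2+[\Gamma,Q]+s[A,Q]+R+s\nabla A+s^2A^2 .$$
Its $s$-derivative is the covariant derivative of $A$. The Bianchi identity and Lemma 5.1 give
$$\frac d{ds}\operatorname{Tr}e^{-\mathbb F_s}=-d\operatorname{Tr}\big(Ae^{-\mathbb F_s}\big).$$
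As before, $[\Gamma,Q]$ can be removed by translating $p$. So both traces are invariant natural forms, with poles of order at most $m+k$ in form degree $k$.

Since $\mathbb F_1=\mathbb F+\theta$, the form $e^{-\theta}\chi(1)$ is invariantly cohomologous to $\operatorname{Tr}e^{-\mathbb F_0}=Z_0(1)Z_1(1)$, where
$$Z_0(s)=\operatorname{Tr}e^{-(L+Q^2+sR_0)},\qquad Z_1(s)=\operatorname{tr}_\gamma e^{-sR_1},\qquad Z_0(0)=Z_1(0)=1 .$$

We compute both factors with the following observation. Suppose that a linear functional $\ell$ satisfies $\ell(v\cdot w)=\hbar\{v,Cw\}$ for all linear $v,w$. Then
$$\ell(R')=\tfrac12\operatorname{tr}(C\rho')\quad\text{for }R'\in\hbar^{-1}\operatorname{Sym}^2,\ \ \rho'=[R',\cdot\,].\tag{8}$$
It suffices to check this for $R'=\hbar^{-1}v\cdot w$. In that case $\rho'z=v\{w,z\}+w\{v,z\}$, so $\operatorname{tr}(C\rho')=\{w,Cv\}+\{v,Cw\}=2\{v,Cw\}$.

**The normal factor.** Put $\ell(a)=\operatorname{tr}_\gamma(e^{-sR_1}a)$ and $\gamma_s=e^{s\rho_1}\gamma$. Then $\ell(vw)=\ell(\gamma_s(w)v)$. Since $vw=v\cdot w+\frac\hbar2\{v,w\}$, this gives
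$$\ell(v\cdot w)=-\frac\hbar2\Big\{v,\frac{1+\gamma_s}{1-\gamma_s}w\Big\}Z_1 .$$
By (8) and $\operatorname{tr}\rho_1=0$,
$$\frac{Z_1'}{Z_1}=-\frac{\ell(R_1)}{Z_1}=\frac14\operatorname{tr}\Big(\rho_1\frac{1+\gamma_s}{1-\gamma_s}\Big)=-\frac12\frac d{ds}\log\det(1-\gamma_s).$$
So $Z_1(1)$ is the last factor of (4).

**The tangential factor.** Put $H=L+Q^2+sR_0$ and $\rho=s\rho_0$. Fix a tangential linear function $v$. For tangential linear $w$, define
$$\Phi_t(w)=\operatorname{Tr}\big(v\,e^{-tH}\,w\,e^{-(1-t)H}\big).$$
These linear functionals have three properties.

* $\int_0^1\Phi_t\,dt=0$, because $\operatorname{Tr}\partial_{p_i}(ve^{-H})=0$.
* $\Phi_0(w)-\Phi_1(w)=\hbar\{v,w\}Z_0$, by the trace property.
* $\partial_t\Phi_t=-\Phi_t\circ\rho-\kappa$, where $\kappa(w)=\operatorname{Tr}(v[L,w]e^{-H})$. This holds because $[H,w]=\rho w+[L,w]$ and $[L,w]$ is central.

Integrating the third identity and using the first two gives $\kappa(w)=\hbar\{v,w\}Z_0$. Solving the differential equation gives
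$$\Phi_t=\Phi_0\circ e^{-t\rho}-\kappa\circ\frac{1-e^{-t\rho}}\rho .$$
The condition $\int_0^1\Phi_t\,dt=0$ then forces
$$\Phi_0=\kappa\circ\Big(\frac1{1-e^{-\rho}}-\frac1\rho\Big)=\kappa\circ\Big(\frac12+h(\rho)\Big),\qquad h(z)=\frac12\coth\frac z2-\frac1z .$$
All these expressions are power series in the nilpotent $\rho$. Subtracting $\frac\hbar2\{v,w\}Z_0$ from $\Phi_0(w)$, we get
$$\operatorname{Tr}\big((v\cdot w)e^{-H}\big)=\hbar\{v,h(\rho)w\}Z_0 .$$
By (8),
$$\frac{Z_0'}{Z_0}=-\frac12\operatorname{tr}\big(\rho_0\,h(s\rho_0)\big)=\frac12\frac d{ds}\log\det\frac{s\rho_0/2}{\sinh(s\rho_0/2)} .$$
So $Z_0(1)$ is the middle factor of (4). ∎

Since $\chi(1)$ has no component of degree above $2m$, it follows that $\mathcal I_j=0$ for $j>m$.

## 7. Proof of the index formula

Write $\widehat{HC}_i(P)=\varprojlim_SHC_{i+2k}(O;P)$. For $l\ge1$, let $\mathcal C^{[l]}$ be the analogue of $\mathcal C$ for $\mathcal A/\hbar^l$ regarded as a $\mathbb C$-algebra. Its $q$-chains are germs of functions with values in $\mathbb C[\hbar_0,\dots,\hbar_q]/(\hbar_0^l,\dots,\hbar_q^l)$. There are morphisms of parachain complexes
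$$
\mathbb C\xrightarrow{\ \iota\ }\mathcal C^{[l]}\xrightarrow{\ \sigma\ }\mathcal C^{[1]}=\mathcal C/\hbar\xrightarrow{\ \varepsilon\ }(\Omega_O^\bullet,0,d),\qquad\mu:\mathcal C^{[l]}\to\mathcal C/\hbar^l .
$$
Here $\iota$ is the unit, and $\mu$ sets every $\hbar_j$ equal to $\hbar$.

**Lemma 7.1.** *The maps $\iota$, $\sigma$ and $\varepsilon$ induce isomorphisms on $\widehat{HC}$.*

*Proof.* For $\varepsilon$ this follows from (3).

The composite $\varepsilon\sigma\iota$ is the inclusion of the constants. By the Poincaré lemma, its cokernel has a finite filtration with quotients
$$\Omega^{k-1}/\Omega^{k-1}_{\rm closed}\xrightarrow[\ \sim\ ]{\,B=d\,}\Omega^k_{\rm closed}.$$
On the cyclic complex of such a quotient, $B^{-1}$ is a null-homotopy of multiplication by $u$. So a power of $S$ kills the cyclic homology of the cokernel. Hence $\varepsilon\sigma\iota$ is an isomorphism on $\widehat{HC}$.

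For $\sigma$ we follow Goodwillie [Go]. Consider the cyclic module $Z^O_\bullet$ of Lemma 2.1 for $\mathcal A/\hbar^l$. Filter it by the submodules $F^w$ of total degree at least $w$ in the $\hbar_j$. The kernel of $\sigma$ is $F^1$.

The associated graded module is the one for the undeformed algebra $C^\infty[\hbar]/\hbar^l$ with the undeformed action. The derivation $\hbar\partial_\hbar$ acts on $F^w/F^{w+1}$ as multiplication by $w$. A derivation composed with $S$ is zero on cyclic homology [Go; Lo, §4.1]. The homotopy proving this is built from the cyclic structure maps and the derivation applied in a single slot, so it is defined on our complex. Hence $S=0$ on $HC(F^w/F^{w+1})$ for $w>0$.

It follows that $S^w:HC_{q+2w}(F^1)\to HC_q(F^1)$ lands in the image of $HC_q(F^{w+1})$. That group vanishes once $w\ge(q+1)(l-1)$, since $F^{w+1}$ is then zero in degrees at most $q$. So the tower $HC_{i+2k}(F^1)$ is pro-zero, and $\sigma$ is an isomorphism on $\widehat{HC}$. The claim for $\iota$ follows. ∎

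The Chern character of a class in $K_i(C_c^\infty(G))$ has an $O$-component in $\widehat{HC}_i(\mathcal C^{[1]})$. Its preimage under $\iota$ in $\widehat{HC}_i(\mathbb C)$ is the classical character $\operatorname{ch}^O=(\operatorname{ch}^O_q)_q$ of §1.3. Equivalently, one applies the Hochschild–Kostant–Rosenberg map $\varepsilon$ and the de Rham theorem, as in [BN, Cr].

**Proof of Theorem B.** Only the index formula remains to be proved. Let $x\in K_i(\mathfrak A)$. Its Chern character is an $S$-compatible sequence in the algebraic cyclic homology of $\mathfrak A$ over $\mathbb C$. It therefore has images $x_l\in\widehat{HC}_i(\mathcal C^{[l]})$. These satisfy $\sigma x_l=x_1$, and $\mu x_l$ is the reduction of $\operatorname{ch}(x)_O\in\widehat{HC}_i(\mathcal C)$ modulo $\hbar^l$.

By Lemma 7.1, $x_l=\iota\operatorname{ch}^O(\sigma x)$. Hence the element
$$\Delta=\operatorname{ch}_q(x)_O-\iota\operatorname{ch}_q^O(\sigma x)\in HC_q(O;\mathcal C)$$
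maps to zero in $HC_q(O;\mathcal C/\hbar^l)$ for every $l$. Here $\iota$ also denotes the unit map $\mathbb C\to\mathcal C$.

Apply the $\mathbb C[[\hbar]]$-linear $S$-morphism $\hbar^m\chi_u:\mathcal C\to\widetilde\Omega^{2m-\bullet}$. Put $V=HC_{q-2m}(O;\mathbb C)$. By Lemma 4.2, $\hbar^m\chi_u(\Delta)$ lies in the algebraic tensor product $V\otimes_{\mathbb C}\mathbb C[[\hbar]]$.

Since $\widetilde\Omega$ has no $\hbar$-torsion, $\widetilde\Omega/\hbar^l$ resolves $\mathbb C[\hbar]/\hbar^l$. So $\hbar^m\chi_u(\Delta)$ vanishes in $V\otimes\mathbb C[\hbar]/\hbar^l$ for every $l$, and is therefore zero. By Proposition 5.2,
$$\Psi(\operatorname{ch}_q(x)_O)=\chi_u\,\iota\,\operatorname{ch}^O_q(\sigma x).$$

The morphism $\chi_u\iota$ sends $1$ to $\sum_ju^{m-j}\chi(1)_{2j}$, where the subscript is the form degree. By Proposition 6.1 it induces $\sum_j\mathcal I_j\cap S^{m-j}$. Since $S^{m-j}\operatorname{ch}^O_q=\operatorname{ch}^O_{q-2m+2j}$, the formula follows. ∎

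## 8. Sectors of infinite order

**Proof of Theorem C.** The loops in $O$ have infinite order. By Theorem A and (1), it suffices to show that the Euler class $e$ is nilpotent in $H^*(N;\mathbb C)$.

Write $\mathcal O=C^\infty_O$ and $r=\dim O$. We use Bott's vanishing argument in the following form:

$(*)$ *If $\beta\in H^*(N;\mathbb C)$ maps to zero in $H^*(N;\mathcal O)$, then $\beta^{r+1}=0$.*

Indeed, $\beta$ lifts to the hypercohomology of $\Omega_O^{\ge1}$. So $\beta^{r+1}$ lifts to that of $\Omega_O^{\ge r+1}=0$.

Since $dg$ has constant conjugacy class, its generalized eigenspaces form $\Lambda$-equivariant vector bundles. Since it has infinite order, one of the following two cases occurs.

**Case 1: some eigenvalue is not a root of unity.** Let $\ell$ be the determinant of its generalized eigenbundle. The central loop acts on $\ell$ by a constant $\lambda=e^{2\pi i\alpha}$ with $\alpha\in\mathbb C\setminus\mathbb Q$. Hence $\ell^\times/\lambda^{\mathbb Z}$ is an $N$-equivariant torsor under $\mathcal O^\times/\lambda^{\mathbb Z}$. Consider the exact sequence of $N$-sheaves
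$$0\to\mathbb Z^2\xrightarrow{(a,b)\mapsto a+b\alpha}\mathcal O\xrightarrow{\exp(2\pi i\,\cdot)}\mathcal O^\times/\lambda^{\mathbb Z}\to0 .$$
Let $(c,e')\in H^2(N;\mathbb Z^2)$ be the coboundary of the torsor.

The component $e'$ is the coboundary for the sequence $\mathbb Z\to\mathcal O^\times\to\mathcal O^\times/\lambda^{\mathbb Z}$. It is thus the class of the central extension of $N$ formed by the lifts of its action to $\ell^\times$. The lifts of an arrow of $N$ correspond exactly to its preimages in $\Lambda$. So $e'=\pm e$.

By exactness, $c+\alpha e'$ maps to zero in $H^2(N;\mathcal O)$. By $(*)$, $(c+\alpha e')^{r+1}=0$.

Choose a field automorphism of $\mathbb C$ taking $\alpha$ to some $\alpha'\ne\alpha$. It acts on $H^*(N;\mathbb C)$ as a ring automorphism fixing integral classes. So $(c+\alpha'e')^{r+1}=0$ as well. Now $(\alpha-\alpha')e'$ is the difference of these two commuting nilpotent classes. Hence $e^{2r+1}=0$.

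**Case 2: $dg$ is not semisimple.** On some generalized eigenbundle $E$, the central loop acts as $\lambda(1+\mathsf n)$, with $\mathsf n\ne0$ nilpotent of constant Jordan type. Replacing $E$ by the image of a power of $\mathsf n$, we may assume $\mathsf n^2=0\ne\mathsf n$.

Let $E_1,E_2,E_3$ be the successive quotients of the filtration $0\subset\operatorname{im}\mathsf n\subset\ker\mathsf n\subset E$. The bundles $\operatorname{Hom}(E_i,E_j)$ are $N$-equivariant, and $\mathsf n:E_3\to E_1$ is an equivariant isomorphism. Split the filtration smoothly. An arrow $h$ of $\Lambda$ then acts as
$$\begin{pmatrix}1&x(h)&z(h)\\0&1&y(h)\\0&0&1\end{pmatrix}\operatorname{gr}(h).$$
Here $x$ and $y$ are smooth $1$-cocycles, and the coboundary of $z$ is $-x\cup y$. Multiplying $h$ by the central loop leaves $x$ and $y$ unchanged and adds $\mathsf n$ to $z$. Thus $x$ and $y$ are cocycles on $N$.

The function $\zeta=\operatorname{tr}(z\,\mathsf n^{-1})/\operatorname{rank}E_1$ satisfies $\zeta(gh)=\zeta(h)+1$. Its coboundary therefore descends to $N$ and represents the image of $\pm e$ in $H^2(N;\mathcal O)$. So this image is obtained from $[x]\cup[y]$ by an equivariant $\mathcal O$-bilinear pairing of coefficients.

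Since $[x]$ has degree one, its $j$-th cup power in $H^j(N;\operatorname{Hom}(E_2,E_1)^{\otimes j})$ is antisymmetric in the tensor factors. It vanishes once $j$ exceeds the rank of $\operatorname{Hom}(E_2,E_1)$. For such $j$, the class $e^j$ maps to zero in $H^{2j}(N;\mathcal O)$. By $(*)$, $e$ is nilpotent.

In both cases $S$ is nilpotent. Finally, $\operatorname{ch}_q(x)=S^k\operatorname{ch}_{q+2k}(x)$ for every $k$, so its $O$-component vanishes. ∎

**Proof of Corollary D.** Each loop preserves the connection, so it is linear in normal coordinates and hence clean. Moreover $dg$ is parallel along the fixed set. Its conjugacy class is therefore a locally constant invariant function on the space of loops. The level sets of this function are the required sectors.

If $dg$ has finite order $k$, then $g^k$ is the identity germ. Here $G$ acts on $\mathcal A$ by pullback, so Lemma 4.1 and Theorem B apply. If $dg$ has infinite order, Theorem C applies. ∎

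In the situation of Corollary D, Fedosov's map from functions to flat sections of the Weyl bundle is a $G$-invariant family of splittings. So $\mathcal I$ is represented by the invariant form (2), built from the Weyl curvature and the curvature of the given connection.

If $G$ also preserves a metric, every $dg$ is semisimple, so all these sectors are linearizable and $\mathcal L\cong\mathbb K$. Theorem A then recovers the Hochschild formula of [PPT], and their cyclic formula on the sectors of finite order.
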